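\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Ms}{\mathcal{M}^*}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\uhp}{\upharpoonright}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{introA}{Corollary \ref{upper}}
\newtheorem*{introB}{Corollary \ref{lower}}

\title{A short proof of the product theorem for $e$-separable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is \emph{$e$-separable} if countably many of its closed discrete
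subsets have dense union. Dias and Soukup proved that the existence of a
non-$e$-separable product of at most $\mathfrak c$ many $e$-separable spaces is
equiconsistent with a weakly compact cardinal. We give a short, self-contained
proof. Its topological part is one construction, carried out at the least
infinite cardinal $\lambda$ such that at most $\lambda$ factors have density
greater than $\lambda$. It needs no reduction to discrete factors, and no
infinitary logic is used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns products of \emph{$e$-separable} spaces, that is, spaces with
a dense $\sigma$-closed-discrete subset. The class goes back to Kurepa
\cite{kurepa} and contains all separable and all metrizable spaces. Separability
survives products of at most $\cont$ factors, by the
Hewitt--Marczewski--Pondiczery theorem. For $e$-separability, Dias and Soukup
\cite{DS} discovered that the corresponding assertion depends on large
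cardinals. We reprove both halves of their theorem:

\begin{introA}
If ZFC is consistent with a weakly compact cardinal, then it is consistent that
some product of fewer than $\cont$ discrete spaces is not $e$-separable.
\end{introA}

\begin{introB}
If some product of at most $\cont$ many $e$-separable spaces is not
$e$-separable, then $L$ has a weakly compact cardinal.
\end{introB}

Most of the work in \cite{DS} goes into showing that the least number of factors
in a counterexample lies outside Mr\'owka's class $\Ms$ (Definition
\ref{mrowka} below). There, the factors are first replaced by discrete spaces.
The large ones are handled by a coding argument with several nested cases
\cite[Lemma 5.15]{DS}. The small ones are grouped by cardinality and treated by
a result of Alas on powers, the minimality of the counterexample, and a gluing
lemma. Three quoted theorems about the language $\mathcal L_{\lambda,\omega}$
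then connect $\Ms$ with weak compactness.

Our proof rests on two changes. First, the cardinal we work with is the least
infinite $\lambda$ such that at most $\lambda$ factors have density above
$\lambda$. Second, we glue \emph{closed discrete sets}, rather than single
points, to the points of a closed discrete set. The gluing device is that of
\cite[Lemmas 3.6 and 6.1]{DS}, which in turn parallels a theorem of Juh\'asz and
Szentmikl\'ossy on powers \cite{JS}. After these changes it handles all factors
at once, and the reduction, the coding argument, the result on powers and the
minimal counterexample are no longer needed.

Section \ref{prelim} lists the standard facts we use. In Section \ref{sets} we
prove the set-theoretic properties of $\Ms$ directly from its definition. These
properties and the methods behind them are known, and are credited there.
Section \ref{products} contains the new argument and the main results.

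\medskip

As in \cite{DS}, spaces are $T_1$; we also take them to be non-empty. The
density of $X$ is $d(X)$, and $D(\alpha)$ is the ordinal $\alpha$ with the
discrete topology. If $X=\prod_{i\in I}X_i$ and $J\subseteq I$, then $X_J$
stands for $\prod_{i\in J}X_i$.

\section{Preliminaries}\label{prelim}

A subset $E$ of a $T_1$ space is closed discrete iff every point has a
neighbourhood containing at most one point of $E$, iff every point has a
neighbourhood containing only finitely many. Singletons are closed discrete, and
so are finite unions and finite products of closed discrete sets. Counting the
points of a dense $\sigma$-closed-discrete set gives:

\begin{obs}\label{large}
If $\mu$ is infinite and $X$ is $e$-separable with $d(X)>\mu$, then $X$ contains
a closed copy of $D(\mu)$.
\end{obs}

Besides basic facts on forcing, ultrapowers and $L$ (see \cite{jech}), we need
two classical theorems.

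\begin{thm}[Hewitt--Marczewski--Pondiczery; {\cite[2.3.15]{engelking}}]\label{hmp}
For infinite $\mu$, a product of at most $2^\mu$ spaces of density at most $\mu$
has density at most $\mu$.
\end{thm}

Recall that $\lambda$ is \emph{weakly compact} if it is inaccessible and every
tree of height $\lambda$ with levels of size $<\lambda$ has a cofinal branch.

\begin{thm}[see {\cite[Theorem 1.1 and Proposition 2.3]{gitman}}]\label{embed}
If $\lambda$ is weakly compact and $a\in H(\lambda^+)$, then there are
transitive models $M,N$ of $\mathrm{ZFC}^-$ of size $\lambda$, with
$a,\lambda\in M$, and an elementary embedding $j:M\to N$ with critical point
$\lambda$.
\end{thm}

\section{Closed discrete sets and weak compactness}\label{sets}

\begin{defin}[Mr\'owka \cite{mrowka}]\label{mrowka}
An infinite cardinal $\lambda$ belongs to $\Ms$ if some product of $\lambda$
discrete spaces, each of size $<\lambda$, has a closed discrete subset of size
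$\lambda$.
\end{defin}

One-point factors are allowed, so ``at most $\lambda$ discrete spaces'' defines
the same class. Call $y$ a \emph{cluster point} of $(x_\xi)_{\xi<\lambda}$ if
each neighbourhood of $y$ contains $x_\xi$ for unboundedly many $\xi<\lambda$.
The following lemma is classical; compare \cite{mrowka,chud}.

\begin{lemma}\label{cluster}
Let $\lambda\notin\Ms$ be uncountable. Then every $\lambda$-sequence in a
product of at most $\lambda$ discrete spaces of size $<\lambda$ has a cluster
point. Moreover, $\lambda$ is a regular limit cardinal.
\end{lemma}

\begin{proof}
Given $(x_\xi)_{\xi<\lambda}$, define
$z_\xi\in\prod_{\delta<\lambda}D(\delta+1)$ by $z_\xi(\delta)=\min(\xi,\delta)$.
The pairs $(x_\xi,z_\xi)$ are distinct, so some $(y,z)$ has infinitely many of
them in each of its neighbourhoods. For every $\delta$ we have
$z(\delta)=\delta$, since each smaller value is taken at $\delta$ by only one
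$z_\xi$. So, given $\delta<\lambda$ and a neighbourhood $W$ of $y$, there is
$\xi$ with $x_\xi\in W$ and $z_\xi(\delta)=\delta$, that is, $\xi\ge\delta$.
Thus $y$ is a cluster point.

If $\lambda$ were singular, a map $\lambda\to D(\cf\lambda)$ with bounded fibres
would be a sequence without a cluster point. If $\lambda=\mu^+$, choose
$x_\xi\in D(\mu)^\lambda$ with $x_\xi\uhp\xi$ injective. A cluster point agrees
at any $\alpha<\beta$ with some $x_\xi$ where $\xi>\beta$, so it would be an
injection of $\mu^+$ into $\mu$.
\end{proof}

The next result is due, in terms of $\mathcal L_{\lambda,\omega}$, to Chudnovsky
\cite{chud} and Boos \cite{boos}. We use the usual lifting argument, whose
application to this forcing is credited to Hamkins in \cite{gitman}. Here
$\Fn(\theta,2)$ is the poset of finite partial functions from $\theta$ to $2$.

\begin{prop}\label{cohen}
If $\lambda$ is weakly compact and $G$ is $\Fn(\lambda^+,2)$-generic, then in
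$V[G]$ we have $\omega<\lambda<\cont$ and $\lambda\notin\Ms$.
\end{prop}

\begin{proof}
The forcing is ccc and adds $\lambda^+$ reals, which gives the inequalities.
Write $G_\theta=G\cap\Fn(\theta,2)$. In $V[G]$, let $x=(x_\xi)_{\xi<\lambda}$ be
a sequence of distinct points of $\prod_{\alpha<\lambda}D(\mu_\alpha)$, where
each $\mu_\alpha<\lambda$. It suffices to find a cluster point of $x$.

View $x$ as a subset of $\lambda^3$. A nice name $\tau$ for it involves at most
$\lambda$ coordinates. After permuting $\lambda^+$ in $V$, we may assume that
$\tau\in H(\lambda^+)$ is an $\Fn(\lambda,2)$-name. Take $j:M\to N$ as in
Theorem \ref{embed} with $\tau\in M$, so that $x\in M[G_\lambda]$. As
$|N|=\lambda$, we have $j(\lambda)<\lambda^+$. Hence $G_{j(\lambda)}$ is generic
over $N$ for $\Fn(j(\lambda),2)=j(\Fn(\lambda,2))$, and it contains
$j''G_\lambda=G_\lambda$. By the lifting criterion
\cite[Proposition 9.1]{cummings}, $j$ therefore extends to an elementary
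embedding $j:M[G_\lambda]\to N[G_{j(\lambda)}]$.

For $\alpha<\lambda$ put $y(\alpha)=j(x)_\lambda(\alpha)$. Then
$y(\alpha)<j(\mu_\alpha)=\mu_\alpha$, so $y$ is a point of the product. Any
finite $\varepsilon\subseteq y$ and any $\delta<\lambda$ are fixed by $j$, and
$\xi=\lambda$ witnesses
\[
\exists\xi\ \bigl(\delta<\xi<j(\lambda)\text{ and }\varepsilon\subseteq j(x)_\xi\bigr).
\]
By elementarity, $\varepsilon\subseteq x_\xi$ for some $\xi$ with
$\delta<\xi<\lambda$.
\end{proof}

The converse direction, again in terms of $\mathcal L_{\lambda,\omega}$, is
attributed in \cite[Theorem 5.6]{DS} to Cody, Cox, Hamkins and Johnstone. Our
proof is Silver's argument for the tree property (see \cite{mitchell} and
\cite[Theorem 28.23]{jech}), with a cluster point in place of a branch.

\begin{prop}\label{inL}
Every uncountable $\lambda\notin\Ms$ is weakly compact in $L$.
\end{prop}

\begin{proof}
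By Lemma \ref{cluster} and GCH in $L$, the cardinal $\lambda$ is inaccessible in
$L$. Let $T$ be, in $L$, a tree of height $\lambda$ with levels of size
$<\lambda$. We may assume that its nodes are the ordinals below $\lambda$, so
each level is a bounded subset of $\lambda$. Choose
$M=L_\beta\prec L_{(\lambda^+)^L}$ with $\lambda<\beta<(\lambda^+)^L$ and
$T\in M$. Fix in $L$ a one-to-one enumeration $(A_\eta)_{\eta<\lambda}$ of
$\Pow(\lambda)\cap M$, and for $\xi,\gamma<\lambda$ put
\[
x_\xi(\gamma)=\{\eta<\gamma:\xi\in A_\eta\}\in\Pow(\gamma)\cap L.
\]
Each $\Pow(\gamma)\cap L$ has size $<\lambda$. Giving these sets the discrete
topology, we obtain a cluster point $y$ of $(x_\xi)_{\xi<\lambda}$ in their
product. Since $y$ agrees with some $x_\xi$ at any two coordinates,
$y(\gamma)=y(\gamma')\cap\gamma$ whenever $\gamma<\gamma'$. Let
$\U=\{A_\eta:\eta\in\bigcup_{\gamma<\lambda}y(\gamma)\}$. Then:
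\begin{itemize}
\item[$(*)$] if $\mathcal A\subseteq\Pow(\lambda)\cap M$ has size $<\lambda$,
there are arbitrarily large $\xi<\lambda$ such that
$A\in\U\Leftrightarrow\xi\in A$ for all $A\in\mathcal A$.
\end{itemize}
Indeed, the indices of the members of $\mathcal A$ lie below some
$\gamma<\lambda$, and any $\xi$ with $x_\xi(\gamma)=y(\gamma)$ works.

By $(*)$, $\U$ is an ultrafilter on the algebra $\Pow(\lambda)\cap M$, its
members are unbounded, and countably many members always have a common point. So
the ultrapower of $M$ by $\U$, formed with the functions $\lambda\to M$ that lie
in $M$, is well-founded. Let $j:M\to N$ be the elementary embedding into its
transitive collapse. As $N$ satisfies $V=L$, we have $N\subseteq L$.

Applying $(*)$ to fibres shows that every bounded function $\lambda\to\lambda$
in $M$ is constant on a member of $\U$. Hence $j$ fixes all ordinals below
$\lambda$, and therefore all bounded subsets of $\lambda$ in $M$. The identity
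function represents an ordinal that is at least $\lambda$ and less than
$j(\lambda)$. So $j(T)$ has height $j(\lambda)>\lambda$, and its first $\lambda$
levels form $T$. The predecessors of a node on level $\lambda$ of $j(T)$ make up
a cofinal branch of $T$ which belongs to $N\subseteq L$.
\end{proof}

\section{Preservation under products}\label{products}

We begin with the counterexample, which is that of \cite[Lemma 5.7]{DS}.

\begin{lemma}\label{example}
If $\lambda\notin\Ms$ is uncountable, then $\prod_{\alpha<\lambda}D(\alpha+1)$
is not $e$-separable.
\end{lemma}

\begin{proof}
A dense set projects onto every factor, so it has size at least $\lambda$,
because $\lambda$ is a limit cardinal. Closed discrete sets have size
$<\lambda$, and by regularity so do countable unions of them.
\end{proof}

Together with Proposition \ref{cohen}, this yields:

\begin{corol}\label{upper}
If ZFC is consistent with a weakly compact cardinal, then it is consistent that
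some product of fewer than $\cont$ discrete spaces is not $e$-separable.
\end{corol}

In the positive direction, only one cardinal matters for a given product.

\begin{thm}\label{main}
Let $X=\prod_{i\in I}X_i$ be a product of at most $\cont$ many $e$-separable
spaces. Let $\lambda$ be the least infinite cardinal such that at most $\lambda$
of the factors have density greater than $\lambda$. If $\lambda=\omega$ or
$\lambda\in\Ms$, then $X$ is $e$-separable.
\end{thm}

Let us draw the consequences before giving the proof. Clearly
$\lambda\le\max(|I|,\omega)$. So if $X$ is not $e$-separable, then
$\omega<\lambda\le|I|$ and $\lambda\notin\Ms$. With Lemma \ref{example} we get
the following, which contains \cite[Theorem 5.10]{DS}.

\begin{corol}\label{char}
For $\kappa\le\cont$, every product of at most $\kappa$ many $e$-separable
spaces is $e$-separable iff every uncountable cardinal $\lambda\le\kappa$
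belongs to $\Ms$. In particular, if $\kappa\le\cont$ is the least number of
$e$-separable spaces with a non-$e$-separable product, then $\kappa$ is the
least uncountable cardinal outside $\Ms$.
\end{corol}

Proposition \ref{inL} now gives:

\begin{corol}\label{lower}
If some product of at most $\cont$ many $e$-separable spaces is not
$e$-separable, then $L$ has a weakly compact cardinal.
\end{corol}

Corollaries \ref{upper} and \ref{lower} make up the theorem of Dias and Soukup:

\begin{corol}[{\cite[Corollary 5.12]{DS}}]
Over ZFC, these two statements are equiconsistent:
\begin{itemize}
\item[$(a)$] some product of at most $\cont$ many $e$-separable spaces is not
$e$-separable;
\item[$(b)$] a weakly compact cardinal exists.
\end{itemize}
\end{corol}

\begin{proof}[Proof of Theorem \ref{main}]
For infinite $\mu$, write $I_\mu=\{i\in I:d(X_i)>\mu\}$. Thus $\lambda$ is least
with $|I_\lambda|\le\lambda$. The first claim uses this inequality, and the
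second uses minimality.

\begin{clm}\label{dense}
Every subproduct $X_J$ has a family of at most $\lambda$ closed discrete subsets
with dense union.
\end{clm}

\begin{proof}
Let $K=J\cap I_\lambda$, so $|K|\le\lambda$. Since $|I|\le\cont\le2^\lambda$,
Theorem \ref{hmp} gives a dense set $S\subseteq X_{J\setminus K}$ of size at
most $\lambda$. Fix $p\in X_K$ and, for $i\in K$, an increasing sequence
$(E_{i,m})_{m<\omega}$ of closed discrete sets with dense union in $X_i$. The
sets
\[
\{s\}\times\prod_{i\in F}E_{i,m}\times\{p\uhp(K\setminus F)\}
\qquad(s\in S,\ F\in[K]^{<\omega},\ m<\omega)
\]
are closed discrete, there are at most $\lambda$ of them, and every non-empty
basic open set meets one of them.
\end{proof}

If $\lambda=\omega$, the case $J=I$ finishes the proof. So assume that $\lambda$
is uncountable and belongs to $\Ms$.

\begin{clm}\label{blocks}
There are pairwise disjoint sets $J_n\subseteq I$, for $n<\omega$, such that
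each $X_{J_n}$ has a closed discrete subset of size $\lambda$.
\end{clm}

\begin{proof}
For every infinite $\mu<\lambda$ we have $|I_\mu|\ge\lambda$. Otherwise
$\nu=\max(\mu,|I_\mu|)$ would be below $\lambda$ and satisfy
$|I_\nu|\le|I_\mu|\le\nu$.

Let $P=\prod_{\alpha<\lambda}D(\mu_\alpha)$ witness $\lambda\in\Ms$. Enlarging
factors, we may assume $\omega\le\mu_\alpha<\lambda$. By a recursion of length
$\lambda$, pick pairwise distinct indices $i(n,\alpha)\in I_{\mu_\alpha}$ for
$(n,\alpha)\in\omega\times\lambda$, and let
$J_n=\{i(n,\alpha):\alpha<\lambda\}$. By Observation \ref{large},
$X_{i(n,\alpha)}$ contains a closed copy of $D(\mu_\alpha)$. So $X_{J_n}$
contains a closed copy of $P$.
\end{proof}

Fix $n<\omega$. By the two claims, there are a closed discrete set
$\{z_\xi:\xi<\lambda\}\subseteq X_{J_n}$, listed without repetitions, and closed
discrete sets $C_\xi\subseteq X_{I\setminus J_n}$, for $\xi<\lambda$, with dense
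union. Put
\[
E_n=\bigcup_{\xi<\lambda}\{z_\xi\}\times C_\xi\ \subseteq\
X_{J_n}\times X_{I\setminus J_n}=X.
\]
This set is closed discrete. Indeed, given $(u,v)\in X$, take a neighbourhood of
$u$ containing at most one $z_\xi$. If it contains one, take a neighbourhood of
$v$ containing at most one point of the corresponding $C_\xi$.

Also, $E_n$ projects onto a dense subset of $X_{I\setminus J_n}$, so it meets
every non-empty basic open set that restricts no coordinate in $J_n$. A finite
set of coordinates misses some $J_n$. Hence $\bigcup_{n<\omega}E_n$ is dense in
$X$.
\end{proof}

\section{Final remarks}

First, Mr\'owka \cite{mrowka} and Chudnovsky \cite{chud} showed that
$\lambda\notin\Ms$ iff $\mathcal L_{\lambda,\omega}$ is weakly compact. We have
not used this equivalence, but it translates Corollary \ref{char} into the
logical formulation given in \cite{DS}.

Second, it is noted in \cite{DS} that the least counterexample cannot have
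exactly $\cont$ factors. By Corollary \ref{char} this follows from
$\cont\in\Ms$, which can be seen directly. For $r\in2^\omega$, let
$f_r:2^\omega\to\omega$ send $s\ne r$ to the least $n$ with $s(n)\ne r(n)$, and
let $f_r(r)=0$. The $\cont$ points $(r,f_r)$ form a closed discrete subset of
$D(2)^\omega\times D(\omega)^{2^\omega}$. To see this, take any point $(s,f)$
and let $n=f(s)$. The neighbourhood $\{(s',f'):s'(n)=s(n),\ f'(s)=n\}$ can
contain $(r,f_r)$ only if $r=s$.

\end{document}
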